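\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ls}{\Lambda_{\mathrm{sph}}}
\newcommand{\bx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\title{Non-normal conformal metrics on $\R^4$ with sign-changing $Q$-curvature and arbitrary total $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For $p>0$ we study the problem
$$\Delta^2u=(1-|x|^p)e^{4u}\quad\text{in }\R^4,\qquad \int_{\R^4}(1-|x|^p)e^{4u}dx=\Lambda .$$
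C. Bernardini proved that if $0<\Lambda<16\pi^2$ and $P$ is a quadratic polynomial tending to $-\infty$, there is a solution $u=P-\frac{\Lambda}{8\pi^2}\log|x|+C+o(1)$, and asked whether $\Lambda$ can be arbitrarily large. We prove that every real $\Lambda$ is attained. More precisely, given $L>0$ and $n\in\mathbb N$, there is a non-empty open set of polynomials $P$ for which the problem has at least $n$ solutions of this form for every $\Lambda\in[-L,L]$. The same holds for every locally H\"older continuous curvature which grows at most like $e^{C|x|^2}$ and has a zero with non-vanishing gradient. For the curvature $1-|x|^p$ we also show that even solutions satisfy $\Lambda<16\pi^2$, and that $(0,16\pi^2)$ is exactly the set of values attained for all $P$.
\end{abstract}

\section{Introduction}

On a four-dimensional Riemannian manifold, the $Q$-curvature of Branson and {\O}rsted \cite{BO} changes under a conformal deformation $g_u=e^{2u}g$ according to the law $P_gu+Q_g=Q_{g_u}e^{4u}$, where $P_g$ is the Paneitz operator \cite{P}. For the flat metric, $P_g=\Delta^2$ and $Q_g=0$. Conformal metrics on $\R^4$ with prescribed $Q$-curvature $K$ and finite total $Q$-curvature $\Lambda$ therefore correspond to solutions $u\in C^4(\R^4)$ of
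\begin{equation}\label{eq}
\Delta^2u=Ke^{4u}\quad\text{in }\R^4
\end{equation}
such that
\begin{equation}\label{tot}
Ke^{4u}\in L^1(\R^4),\qquad \int_{\R^4}Ke^{4u}dx=\Lambda .
\end{equation}
With such a solution we associate the potential
\begin{equation}\label{vdef}
v(x):=\frac1{8\pi^2}\int_{\R^4}\log\left(\frac{|y|}{|x-y|}\right)K(y)e^{4u(y)}dy .
\end{equation}

\begin{definition}
A solution of \eqref{eq}-\eqref{tot} is normal if $u-v$ is constant, and non-normal otherwise.
\end{definition}

A basic question is which values of $\Lambda$ occur. The natural threshold is $\Ls:=16\pi^2$, the total $Q$-curvature of the round sphere. If $K$ is a positive constant, then $\Lambda\le\Ls$ by a theorem of C.-S. Lin \cite{Lin}, and all values in $(0,\Ls)$ occur by the work of S.-Y. A. Chang and W. Chen \cite{CC} (see also \cite{WY}). In dimension at least five there is no such upper bound, as shown by L. Martinazzi \cite{M13} in dimension six and by A. Hyder \cite{H} in general. In $\R^4$, the paper \cite{H} obtains every $\Lambda>0$ for a class of radial curvatures $K\ge0$ with $Ke^{a|x|^2}\in L^1(\R^4)$ for all $a>0$.

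Our motivation is the sign-changing curvature $K=1-|x|^p$, $p>0$. A. Hyder and L. Martinazzi \cite{HM} proved that in this case normal solutions exist exactly when $p<4$ and $(1+\frac p4)8\pi^2\le\Lambda<\Ls$. For later results on the total curvature and the volume of normal metrics we refer to \cite{GH,HYZ,LW}. Non-normal solutions were studied by C. Bernardini \cite{Ber}. Let $\mathcal P_2$ be the set of polynomials of degree $2$ on $\R^4$ which tend to $-\infty$ at infinity; it is open in the space of polynomials of degree at most $2$. We are interested in solutions of the form
\begin{equation}\label{form}
u=w+P,\qquad w(x)=-\frac{\Lambda}{8\pi^2}\log|x|+C+o(1)\quad\text{as }|x|\to\infty .
\end{equation}

\begin{theoremA}[{\cite[Theorems 1.1 and 1.2]{Ber}}]
Let $K=1-|x|^p$ with $p>0$.
\begin{itemize}
\item[(a)] If $P\in\mathcal P_2$ and $0<\Lambda<\Ls$, then \eqref{eq}-\eqref{tot} has a solution of the form \eqref{form}.
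\item[(b)] If $u$ solves \eqref{eq}-\eqref{tot}, then $u-v$ is a polynomial of degree at most $2$ which is bounded from above, and $v=-\frac{\Lambda}{8\pi^2}\log|x|+o(\log|x|)$ at infinity.
\end{itemize}
\end{theoremA}

It is asked in \cite{Ber} whether there are solutions with $\Lambda\ge\Ls$, and whether $\Lambda$ can be arbitrarily large. To our knowledge neither question has been settled for any $p$. Our main result answers both in the affirmative. It also covers $\Lambda\le0$, gives multiplicity, and uses no symmetry or monotonicity of $K$.

\begin{theorem}\label{main}
Let $K:\R^4\to\R$ be locally H\"older continuous, with $|K(x)|\le Ce^{C|x|^2}$ for some $C>0$. Assume that $K$ is differentiable at a point $x_0$ where
$$K(x_0)=0,\qquad\nabla K(x_0)\ne0 .$$
Then for every $L>0$ and $n\in\mathbb N$ there is a non-empty open set $\mathcal U\subset\mathcal P_2$ such that, for every $P\in\mathcal U$ and every $\Lambda\in[-L,L]$, problem \eqref{eq}-\eqref{tot} has at least $n$ distinct non-normal solutions of the form \eqref{form}.
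\end{theorem}

The theorem applies to $K=1-|x|^p$ for every $p>0$, with $x_0$ any point of the unit sphere. The next result shows that a restriction on $P$ cannot be avoided.

\begin{theorem}\label{nonex}
Let $K=1-|x|^p$ with $p>0$.
\begin{itemize}
\item[(i)] If $u=v+P$ solves \eqref{eq}-\eqref{tot} and $\nabla P(0)=0$, then $\Lambda<\Ls$. In particular $\Lambda<\Ls$ for every even solution, hence for every radial one.
\item[(ii)] For every $\Lambda\le0$ there is $a_0=a_0(p,\Lambda)>0$ such that, if $a\ge a_0$, no solution of \eqref{eq}-\eqref{tot} has the form $u=v-a|x|^2+\mathrm{const}$.
\end{itemize}
\end{theorem}

By Theorem A(b), a solution of the form \eqref{form} satisfies $u=v+P+\mathrm{const}$. The three theorems together thus give the following description.

\begin{corollary}
Let $K=1-|x|^p$ with $p>0$, and let $\Lambda\in\R$. Problem \eqref{eq}-\eqref{tot} always has a non-normal solution. It has a solution of the form \eqref{form} for every $P\in\mathcal P_2$ if and only if $0<\Lambda<\Ls$.
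\end{corollary}

By Theorem \ref{nonex}(i), radial constructions such as those of \cite{H,M13} cannot reach $\Lambda\ge\Ls$. To prove Theorem \ref{main} we choose $P$ so that $e^{4P}$ concentrates near $x_0$ on a hyperplane which is slightly tilted with respect to the zero set of $K$. In rescaled coordinates $(y,s)\in\R^3\times\R$, the weight $Ke^{4P}$ then behaves like the sum of a simple and a double layer,
$$\big(\kappa y_1\,\delta(s)-\delta'(s)\big)e^{q(y)},$$
where $\kappa$ is large and $q$ is a concave quadratic polynomial. The simple layer carries bubbles of the three-dimensional Liouville equation, with total curvature $12\pi^2$. The double layer carries bubbles of an equation of Choquard type, with total curvature $8\pi^2$. Bubbles attract each other, and the concave function $q$ alone cannot keep them apart. However, only the first kind of bubble feels the factor $y_1$, and this allows one bubble of the first kind and any number $N$ of the second to be in equilibrium. Finally, we add a diffuse region of negative curvature near the distant maximum point of $q$. Its mass is arbitrary, so we obtain every $\Lambda<12\pi^2+8\pi^2N$.

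Several ingredients come from earlier work. Concentration on the zero set of a non-positive biharmonic function appears in \cite{ARS,HIM}. Gluing bubbles at an equilibrium of a logarithmic interaction follows the scheme of \cite{BP,DKM,EGP}, and our equilibrium is that of Stieltjes for the zeros of Laguerre polynomials \cite[\S6.7]{Sz}. Bubbles of exponential Choquard equations are known, see e.g.\ \cite{Niu}. Their non-degeneracy is studied in dimensions two and four in \cite{GLM,CD}, and its proof by spherical harmonics is a known method, see e.g.\ \cite{LLTX}. Theorem \ref{nonex} rests on an integral Pohozaev identity as in \cite{Xu}, written on the ball $\{K>0\}$. The sign of the resulting cross term is used for large balls in \cite[Section 2]{GH}, following \cite{LW}.

Sections \ref{spot} and \ref{slim} contain the linear estimates and the limit problems. The gluing is done in Section \ref{sex}, and Theorems \ref{main} and \ref{nonex} are proved in Sections \ref{smain} and \ref{snon}.\\

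\textbf{Open problem} The set $\mathcal U$ depends on $L$ and consists of very anisotropic polynomials. For $K=1-|x|^p$ and a fixed $P\in\mathcal P_2$, is $\Lambda$ bounded from above among the solutions of the form \eqref{form}?

\section{Potential estimates}\label{spot}

In Sections \ref{spot}--\ref{smain} we write $z=(y,s)\in\R^3\times\R$ and identify $\R^3$ with $\{s=0\}$. We set $\jb z=(1+|z|^2)^{1/2}$, $y^\perp=(y_2,y_3)$, $\nabla'=(\partial_1,\partial_2,\partial_3)$ and $\nabla^\perp=(\partial_2,\partial_3)$. For $\tau>0$ let
$$\gamma_\tau(s)=(2\pi\tau^2)^{-1/2}e^{-s^2/(2\tau^2)},\qquad d\nu_\tau=\gamma_\tau(s)\,dy\,ds,$$
and let $\nu_0$ be the Lebesgue measure of $\R^3$. Thus, for all $\tau\ge0$,
\begin{equation}\label{nu}
\int G\,d\nu_\tau=\int_\R\int_{\R^3}G(y,\tau h)\gamma_1(h)\,dy\,dh .
\end{equation}
For $0<\alpha<1$, let $X_\alpha\subset C^1(\R^4)$ and $Y\subset C^0(\R^4)$ be the Banach spaces defined by the norms
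$$\|\phi\|_{X_\alpha}=\sup\jb z^\alpha|\phi|+\sup\jb z^{1+\alpha}|\nabla\phi|+[\nabla\phi]_{C^{0,\alpha}(\R^4)},\qquad\|f\|_Y=\sup\jb y^{7/2}e^{-|s|}|f| .$$
We put $X:=X_{1/4}$. The embedding $X_{1/2}\subset X$ is compact, by the Arzel\`a--Ascoli theorem and interpolation of H\"older seminorms.

The logarithmic potential of a density $\rho$ is $U\rho(z)=-\int_{\R^4}\log|z-z'|\rho(z')dz'$; it satisfies $\Delta^2U\rho=8\pi^2\rho$. For $f,g\in Y$ and $\tau\ge0$ we define
\begin{align*}
U_\tau[f,g](z)&=\int\left(-\log|z-z'|\,f(z')+\frac{s-s'}{|z-z'|^2}\,g(z')\right)d\nu_\tau(z'),\\
\Phi_\tau[f,g](z)&=U_\tau[f,g](z)+\log\jb z\int f\,d\nu_\tau .
\end{align*}
If $\tau>0$ and also $\partial_4g\in Y$, an integration by parts gives
\begin{equation}\label{layer}
U\rho=U_\tau[f,g],\qquad\int_{\R^4}\rho\,dz=\int f\,d\nu_\tau\qquad\text{for }\rho=f\gamma_\tau-\partial_4(g\gamma_\tau).
\end{equation}
The $L^1$ norm of this $\rho$ may be of order $1/\tau$. Nevertheless its potential stays bounded as $\tau\to0$.

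\begin{lemma}\label{pot}
There is $C>0$ such that
$$\|\Phi_\tau[f,g]\|_{X_{1/2}}\le C(\|f\|_Y+\|g\|_Y)\qquad\text{for all }\tau\in[0,2].$$
If $\tau_k\to\tau$ in $[0,2]$, and $f_k,g_k$ are bounded in $Y$ and converge locally uniformly to $f,g$, then $\Phi_{\tau_k}[f_k,g_k]\to\Phi_\tau[f,g]$ in $X$. Finally, on $\R^3$,
\begin{equation}\label{trace}
U_0[f,g](y)=-\int_{\R^3}\log|y-y'|f(y')dy',\qquad\partial_4U_0[f,g](y)=\int_{\R^3}\frac{g(y')}{|y-y'|^2}dy' .
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|f\|_Y+\|g\|_Y\le1$, and first let $\tau=0$. The gradients of the two kernels are smooth away from the origin and homogeneous of degree $-d$, with $d=1$ and $d=2$. Any such function $k$ satisfies
$$|k(z)-k(z')|\le C|z-z'|^{1/2}\big(|z|^{-d-1/2}+|z'|^{-d-1/2}\big).$$
Moreover $\sup_{z\in\R^4}\int_{\R^3}|z-y'|^{-b}\jb{y'}^{-7/2}dy'<\infty$ for $0\le b<3$. Hence the distributional gradient of $U_0[f,g]$, which is obtained by differentiating the kernels, is bounded in $C^{0,1/2}(\R^4)$. This gives \eqref{trace}, the bound on the H\"older seminorm, and the remaining bounds for $|z|\le2$.

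Let $R=|z|\ge2$. The kernels of $\Phi_0$ are $\log(\jb z/|z-y'|)$ and $s/|z-y'|^2$. For $|y'|\le R/2$ they are $O(\jb{y'}/R)$ and their gradients are $O(\jb{y'}/R^2)$, while $\int_{|y'|\le R/2}\jb{y'}^{-5/2}dy'\le CR^{1/2}$. For $|y'|\ge R/2$ write $z=R\theta$ and $y'=R\zeta$. The kernels and their gradients are then bounded by
$$C\big(1+\big|\log|\theta-\zeta|\big|+|\theta-\zeta|^{-1}\big)\qquad\text{and}\qquad CR^{-1}\big(1+|\theta-\zeta|^{-2}\big),$$
and $\jb{y'}^{-7/2}dy'\le R^{-1/2}|\zeta|^{-7/2}d\zeta$. Altogether $|\Phi_0|\le CR^{-1/2}$ and $|\nabla\Phi_0|\le CR^{-3/2}$.

For $\tau>0$ put $f^h=f(\cdot+he_4)$ and $g^h=g(\cdot+he_4)$. Then
$$\Phi_\tau[f,g](z)=\int_\R\left(\Phi_0[f^h,g^h](z-he_4)+\log\frac{\jb z}{\jb{z-he_4}}\int f^hd\nu_0\right)\gamma_\tau(h)\,dh .$$
Translation by $he_4$ has norm at most $C\jb h^{3/2}$ on $X_{1/2}$, and $\partial_4\log\jb z\in X_{1/2}$. So the bracket has norm at most $C\jb h^{5/2}e^{|h|}$ in $X_{1/2}$, and the first assertion follows.

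In the second assertion, pointwise convergence follows from \eqref{nu} by dominated convergence, using $|z-z'|\ge|y-y'|$ near the singularity. The compact embedding $X_{1/2}\subset X$ then gives convergence in $X$.
\end{proof}

\section{The limit problems}\label{slim}

Given $(\phi,m,c)\in X\times\R\times(0,\infty)$, in this section we write $v=\phi-m\log\jb z$. We consider three types of densities:
\begin{equation}\label{types}
\begin{array}{lll}
\text{(L)}&f=ce^v,&g=0,\\[2pt]
\text{(C)}&f=ce^v\partial_4v,&g=ce^v,\\[2pt]
\text{(G)}&f=-ce^{v-|y|^2/2},&g=0 .
\end{array}
\end{equation}
The letters stand for Liouville, Choquard and Gaussian. The map $(\phi,m,c)\mapsto(f,g)\in Y^2$ is of class $C^1$, for $m>7/2$ in the first two cases and for all $m$ in the third. In each case we want to solve $v=U_0[f,g]$.

We identify functions on $\R^3$ with functions on $S^3$ through $\omega=(2y,1-|y|^2)/\jb y^2$. The normalized measure of $S^3$ and the chordal distance are
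$$d\omega=\frac4{\pi^2}\jb y^{-6}dy,\qquad|\omega-\omega'|=\frac{2|y-y'|}{\jb y\jb{y'}} .$$
Let $\mathcal G$ and $\mathcal R$ be the operators on $L^2(S^3,d\omega)$ with kernels $-\log|\omega-\omega'|$ and $|\omega-\omega'|^{-2}$. For $h\in L^2(S^3)$ we have
\begin{equation}\label{logsph}
-\int\log|y-y'|\,h(\omega')d\omega'=\mathcal Gh-\log\jb y\int h\,d\omega+\mathrm{const},
\end{equation}
\begin{equation}\label{rieszsph}
\frac4{\pi^2}\int_{\R^3}\frac{\jb{y'}^{-4}h(y')}{|y-y'|^2}dy'=4\jb y^{-2}\mathcal Rh .
\end{equation}
By the Funk--Hecke formula, a kernel $k(\vartheta)$ depending on the geodesic distance $\vartheta$ acts on the space $\mathcal H_l$ of spherical harmonics of degree $l$ as multiplication by $\frac2{\pi(l+1)}\int_0^\pi k(\vartheta)\sin((l+1)\vartheta)\sin\vartheta\,d\vartheta$. Our kernels are $\sum_{j\ge1}\cos(j\vartheta)/j$ and $(2\sin\frac\vartheta2)^{-2}$, so
\begin{equation}\label{eig}
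\mathcal G|_{\mathcal H_l}=\frac1{l(l+1)(l+2)}\quad(l\ge1),\qquad\mathcal R|_{\mathcal H_l}=\frac1{l+1}\quad(l\ge0).
\end{equation}

\subsection{Two kinds of bubbles}

Fix a radial function $0\le\zeta\in C_c^\infty(B_1)$ on $\R^4$ with $\zeta(0)>0$, and put $Z(z)=\zeta(z)y\in\R^3$. For the types (L) and (C) and for $\beta\in\R^3$ define
$$\mathcal B(\phi,m,c,\beta)=\left(\phi-\Phi_0[f,g]-\beta\cdot Z,\ \int f\,d\nu_0-m,\ \phi(0),\ \nabla'\phi(0)\right)\in X\times\R^5 .$$

\begin{lemma}\label{bubble}
The map $\mathcal B$ has a zero $(\bar\phi,\bar m,\bar c,0)$ at which its derivative is invertible. Here $(\bar m,\bar c)=(6,24/\pi^2)$ for type {\rm(L)} and $(\bar m,\bar c)=(4,4/\pi^2)$ for type {\rm(C)}.
\end{lemma}

\begin{proof}
The function $\Phi_0[f,g]$ depends only on the values of $f,g$ on $\R^3$. There we set $\bar f\,dy=\bar m\,d\omega$, with $\bar g=0$ in case (L) and $\bar g=\frac4{\pi^2}\jb y^{-4}$ in case (C). Let $\bar\phi=\Phi_0[\bar f,\bar g]$. By \eqref{trace} and \eqref{logsph}, $\bar\phi$ is constant on $\R^3$, hence zero there because it decays. Thus $e^{\bar v}=\jb y^{-\bar m}$ on $\R^3$. In case (C), \eqref{trace} and \eqref{rieszsph} also give $\partial_4\bar v=4\jb y^{-2}$ on $\R^3$. So the densities \eqref{types} agree with $\bar f,\bar g$ on $\R^3$, and we have a zero of $\mathcal B$.

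By Lemma \ref{pot} the derivative is a compact perturbation of the identity of $X\times\R^5$, so it suffices to prove injectivity. Let $(\dot\phi,\dot m,\dot c,\dot\beta)$ be in the kernel, and denote by $\dot v=\dot\phi-\dot m\log\jb z$, $\dot f$, $\dot g$ the corresponding variations. Then
\begin{equation}\label{lin}
\dot v=U_0[\dot f,\dot g]+\dot\beta\cdot Z,\qquad\int\dot f\,d\nu_0=\dot m .
\end{equation}
Let $\psi\in L^2(S^3)$ be the restriction of $\dot v+\dot c/\bar c$ to $\R^3$. On $\R^3$ we have $\dot g=\bar g\psi$, $\dot f=\bar f\psi+\bar g\,\partial_4\dot v$ and $\partial_4Z=0$. By \eqref{trace} and \eqref{rieszsph}, it follows that $\dot f\,dy=\mathcal M\psi\,d\omega$, where $\mathcal M=6I$ in case (L) and $\mathcal M=4(I+\mathcal R)$ in case (C). Hence \eqref{logsph} and \eqref{lin} give
\begin{equation}\label{linsph}
(I-\mathcal G\mathcal M)\psi=\dot\beta\cdot Z-\dot m\log\jb y+\mathrm{const}.
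\end{equation}
By \eqref{eig}, the eigenvalue of $\mathcal G\mathcal M$ on $\mathcal H_l$, $l\ge1$, is
$$\frac6{l(l+1)(l+2)}\quad\text{in case (L)},\qquad\frac4{l(l+1)^2}\quad\text{in case (C)}.$$
In both cases it equals $1$ exactly when $l=1$. The right-hand side of \eqref{linsph} is therefore orthogonal to $\omega_1,\dots,\omega_4$. Testing with $\omega_i$, $i\le3$, gives $\dot\beta_i\int Z_i\omega_i\,d\omega=0$, so $\dot\beta=0$. The function $\omega_4$ has mean zero and decreases with $|y|$, so $\int\omega_4\log\jb y\,d\omega<0$, and $\dot m=0$.

Now \eqref{linsph} gives $\psi\in\mathcal H_0\oplus\mathcal H_1$. Thus on $\R^3$ the function $\dot\phi$ is a linear combination of $1$, $\jb y^{-2}$ and $y_i\jb y^{-2}$. It vanishes at infinity, and $\dot\phi(0)=0$, $\nabla'\dot\phi(0)=0$. Hence $\dot\phi=0$ on $\R^3$ and $\psi=\dot c/\bar c$. From $\int\mathcal M\psi\,d\omega=\dot m=0$ we get $\dot c=0$. So $\dot f=\dot g=0$ on $\R^3$, and \eqref{lin} gives $\dot\phi=0$ on $\R^4$.
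\end{proof}

\subsection{A profile with negative mass}

For type (G) define
$$\mathcal C_m(\phi,c)=\left(\phi-\Phi_0[f,0],\ \int f\,d\nu_0-m\right)\in X\times\R .$$

\begin{lemma}\label{cloud}
For every $m<0$ the map $\mathcal C_m$ has a zero $(\bar\phi,\bar c)$, $\bar c>0$, at which its derivative is invertible.
\end{lemma}

\begin{proof}
Let $H$ be the space of functions $\varphi=\sum_{l\ge1}\varphi_l\in H^{3/2}(S^3)$, $\varphi_l\in\mathcal H_l$, with the norm $\|\varphi\|^2=\sum l(l+1)(l+2)\|\varphi_l\|_{L^2}^2$. Beckner's inequality \cite{Bec} states that $\log\int e^\varphi d\omega\le\|\varphi\|^2/12$ on $H$. Define a bounded function $k$ by $k\,d\omega=\jb y^{-m}e^{-|y|^2/2}dy$, and consider on $H$ the functional
$$\frac12\|\varphi\|^2+|m|\log\int ke^\varphi d\omega .$$
By Jensen's inequality the second term is at least $-C-C\|\varphi\|$, and by Rellich's theorem and Fatou's lemma it is weakly lower semicontinuous. So there is a minimizer $\varphi$. By \eqref{eig} its Euler--Lagrange equation is
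$$\varphi=m\,\mathcal Gh+\mathrm{const},\qquad h:=\frac{ke^\varphi}{\int ke^\varphi d\omega}\in L^2(S^3).$$
In particular $\varphi$ is bounded. Put $\bar f\,dy=mh\,d\omega$ and $\bar\phi=\Phi_0[\bar f,0]$. By \eqref{logsph}, $\bar\phi-\varphi$ is constant on $\R^3$. Hence $\bar f=-\bar ce^{\bar v-|y|^2/2}$ on $\R^3$ for some $\bar c>0$, and $(\bar\phi,\bar c)$ is a zero of $\mathcal C_m$.

Again it suffices to show that the derivative is injective. Let $(\dot\phi,\dot c)$ be in its kernel and let $\psi=\dot\phi+\dot c/\bar c$ on $\R^3$. Then $\int h\psi\,d\omega=0$ and $\psi=m\mathcal G(h\psi)+\mathrm{const}$. By \eqref{eig},
$$\int h\psi^2d\omega=m\int h\psi\,\mathcal G(h\psi)\,d\omega\le0 .$$
So $\psi=0$, whence $\dot\phi=\Phi_0[\bar f\psi,0]=0$ and $\dot c=0$.
\end{proof}

\subsection{The equilibrium of the centers}

Fix $N\ge1$ and put $J=\{0,\dots,N\}$, $\bar m_0=6$ and $\bar m_1=\dots=\bar m_N=4$. For masses $m_j$ and distinct points $a_j\in\R^3$, $j\in J$, we write $t_j=a_j\cdot e_1$, assume $t_0>0$, and define
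\begin{equation}\label{force}
\mathcal F_j=-e_1-\sum_{i\in J\setminus\{j\}}m_i\frac{a_j-a_i}{|a_j-a_i|^2}+\frac{\delta_{j0}}{t_0}e_1 .
\end{equation}

\begin{lemma}\label{centers}
Let $m_j=\bar m_j$ for $j\in J$. The map
$$\mathcal A(a_0,\dots,a_N)=\Big(\bar m_0e_1\cdot\mathcal F_0,\ \bar m_1\mathcal F_1,\dots,\bar m_N\mathcal F_N,\ -\sum_{j\in J}\bar m_ja_j^\perp\Big)\in\R^{3N+3}$$
has a zero $(\bar a_0,\dots,\bar a_N)$ at which its derivative is invertible.
\end{lemma}

\begin{proof}
Take $a_j=t_je_1$ with $t_0>\dots>t_N$, and put $d_j=t_0-t_j$. Then $\bar m_j\mathcal F_j=(\partial\mathcal E/\partial t_j)e_1$, where
$$\mathcal E=\big[6\log t_0-(6+4N)t_0\big]+\Big[4\sum_{j=1}^Nd_j-\sum_{0\le i<j\le N}\bar m_i\bar m_j\log(d_j-d_i)\Big].$$
The first bracket has a non-degenerate maximum at $t_0=6/(6+4N)$. The second has positive definite Hessian on $\{0<d_1<\dots<d_N\}$ and tends to $+\infty$ at the boundary and at infinity, so it has a non-degenerate minimum. We obtain a non-degenerate critical point of $\mathcal E$, hence a zero of $\mathcal A$.

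At this zero the linearized system splits into its $e_1$ components and its transversal components. The first part is the Hessian of $\mathcal E$. The kernel of the second is described by
$$\sum_{i\ne j}\bar m_i\frac{\dot a_j^\perp-\dot a_i^\perp}{|\bar a_j-\bar a_i|^2}=0\quad(1\le j\le N),\qquad\sum_{j\in J}\bar m_j\dot a_j^\perp=0 .$$
By the first $N$ equations, each coordinate of $\dot a_j^\perp$ attains both its maximum and its minimum over $J$ at $j=0$. So all the $\dot a_j^\perp$ are equal, and they vanish by the last equation.
\end{proof}

\section{Existence of solutions for a model curvature}\label{sex}

For a large parameter $D$ we set
$$\kappa=e^{D/4},\qquad\tau=e^{-D},\qquad q(z)=-y_1-\frac{|y|^2}{2D}=\frac D2-\frac{|y+De_1|^2}{2D},$$
\begin{equation}\label{KD}
K_D(z)=\Big(\kappa y_1+\frac s{\tau^2}\Big)\gamma_\tau(s)e^{q(z)}=\big(\kappa y_1\gamma_\tau(s)-\gamma_\tau'(s)\big)e^{q(z)} .
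\end{equation}
Perturbations of $K_D$ are measured by $\|E\|_D=\sup_{z\in\R^4}e^{|z+De_1|^2/(4D)}|E(z)|$.

\begin{prop}\label{model}
Let $N\ge1$ and let $I\subset(-\infty,6+4N)$ be compact. For every sufficiently large $D$ there is $\theta>0$ with the following property. If $\lambda\in I$ and $E$ is continuous with $\|E\|_D\le\theta$, then there are $W\in C^1(\R^4)$ and $\e>0$ such that, with $\rho=(K_D+E)e^W$,
\begin{equation}\label{modeleq}
W=U\rho+\log\e,\qquad\int_{\R^4}\rho\,dz=\lambda,\qquad W(z)=-\lambda\log|z|+\log\e+o(1)\ \text{ as }|z|\to\infty,
\end{equation}
and
\begin{equation}\label{level}
\Big|\log\e+\frac{3D}4-\frac{4N+\lambda+1}2\log D\Big|\le\frac12\log D .
\end{equation}
\end{prop}

Since $I$ is compact, it is enough to prove this for $\lambda$ in some neighborhood, independent of $D$, of a given $\bar\lambda<6+4N$. From now on $|\lambda-\bar\lambda|\le1$.

\subsection{The ansatz}

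The index $j=0$ refers to a bubble of type (L), the indices $1,\dots,N$ to bubbles of type (C), and an extra index $*$ to a profile of type (G). Put $J^*=J\cup\{*\}$. The unknown is
$$\bx=\big((\phi_j,m_j,c_j,\beta_j)_{j\in J},\ (\phi_*,c_*),\ (a_j)_{j\in J}\big)\in\mathcal X:=X^{N+2}\times\R^{8N+9}.$$
Let $\bar\bx$ be the point given by Lemma \ref{bubble}, Lemma \ref{cloud} with $m=\bar\lambda-6-4N$, and Lemma \ref{centers}.

Choose $\delta>0$ with $|\bar a_i-\bar a_j|\ge8\delta$ for $i\ne j$. For $j\in J$ fix $\chi_j\in C_c^\infty(B_{3\delta}(\bar a_j))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_{2\delta}(\bar a_j)$, the balls being in $\R^4$. Let $\chi_*=1-\sum_{j\in J}\chi_j$. We let $\bx$ vary in a closed ball $\mathbb B\subset\mathcal X$ centered at $\bar\bx$. We take it so small that on $\mathbb B$ the numbers $t_0$ and $c_j$, $j\in J^*$, have a positive lower bound, and
\begin{equation}\label{small}
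\sum_{j\in J}|m_j-\bar m_j|\le\frac1{10},\qquad|a_j-\bar a_j|\le\delta\quad(j\in J).
\end{equation}
Unless otherwise stated, constants do not depend on $D$, and all estimates are uniform in $\bx\in\mathbb B$ and $\lambda$.

The remaining quantities are explicit functions of $\bx$, $\lambda$ and $D$. Let
$$M=\sum_{j\in J}m_j,\qquad m_*=\lambda-M,\qquad a_*=-De_1,\qquad\ell_*=\sqrt D,$$
\begin{equation}\label{eps}
\e=c_*e^{-3D/4}D^{(M+\lambda-5)/2},\qquad\e'=\e D^{-m_*} .
\end{equation}
By \eqref{small}, this $\e$ satisfies \eqref{level} for large $D$. For $j\in J$ put
$$h_j(z)=-y_1-\sum_{i\in J\setminus\{j\}}m_i\log|z-a_i|,$$
and define the scales of the bubbles by
\begin{equation}\label{ell}
c_0\ell_0^{m_0-3}=\kappa t_0\e'e^{h_0(a_0)},\qquad c_j\ell_j^{m_j-2}=\e'e^{h_j(a_j)}\quad(1\le j\le N).
\end{equation}
Since $\log\e'=-3D/4+O(\log D)$, \eqref{small} gives, for large $D$,
$$e^{-D/5}\le\ell_0\le e^{-D/7},\qquad e^{-D/2}\le\ell_j\le e^{-D/3}\quad(1\le j\le N).$$
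Consequently, as $D\to\infty$,
\begin{equation}\label{scales}
\ell_0\to0,\qquad\kappa\ell_0\to\infty,\qquad\kappa\ell_j\to0\ \ (1\le j\le N),\qquad\tau_j:=\tau/\ell_j\to0\ \ (j\in J^*).
\end{equation}
For $j\in J^*$ we set $v_j=\phi_j-m_j\log\jb\cdot$ and
$$V_j(z)=v_j\Big(\frac{z-a_j}{\ell_j}\Big)-m_j\log\ell_j=-\frac{m_j}2\log\big(\ell_j^2+|z-a_j|^2\big)+\phi_j\Big(\frac{z-a_j}{\ell_j}\Big).$$
Our ansatz is
$$W=\log\e+\sum_{j\in J^*}V_j,\qquad\rho_j:=\chi_jK_De^W .$$
Note that $W$ has the asymptotic behavior required in \eqref{modeleq}.

We look at $\rho_j$ in the variable $\xi=(\eta,\sigma)\in\R^3\times\R$ defined by $z=a_j+\ell_j\xi$. Put
$$H_j=q+\sum_{i\in J\setminus\{j\}}V_i+V_*+m_*\log D\quad(j\in J),\qquad H_*=\sum_{i\in J}(V_i+m_i\log D),$$
$$\Theta_j(\xi)=c_j\chi_j(z)e^{v_j(\xi)+H_j(z)-h_j(a_j)}\quad(j\in J),\qquad\Theta_*(\xi)=c_*\chi_*(z)e^{v_*(\xi)-|\eta|^2/2+H_*(z)} .$$
By \eqref{KD}, $\ell_j^4\rho_j(z)=\big(\kappa\ell_j^3y_1\gamma_{\tau_j}(\sigma)-\ell_j^2\gamma_{\tau_j}'(\sigma)\big)\chi_je^{q+W}$. Inserting \eqref{eps} and \eqref{ell}, we find
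\begin{equation}\label{resc}
\ell_j^4\rho_j(a_j+\ell_j\xi)=(B_j\gamma_{\tau_j}-A_j\gamma_{\tau_j}')\Theta_j=f_j\gamma_{\tau_j}-\partial_4(g_j\gamma_{\tau_j}),
\end{equation}
where $g_j:=A_j\Theta_j$, $f_j:=B_j\Theta_j+A_j\partial_4\Theta_j$ and
$$(A_0,B_0)=\Big(\frac1{\kappa\ell_0t_0},\frac{y_1}{t_0}\Big),\quad(A_j,B_j)=(1,\kappa\ell_jy_1)\ \ (1\le j\le N),\quad(A_*,B_*)=\Big(\frac1{\kappa D^{3/2}},\frac{y_1}D\Big).$$
Here $y_1$ is the first coordinate of $z=a_j+\ell_j\xi$. We denote by $(f_j^\infty,g_j^\infty)$ the densities \eqref{types} of the appropriate type associated with $(\phi_j,m_j,c_j)$.

\begin{lemma}\label{dens}
For $j\in J^*$ and large $D$, the functions $\Theta_j$, $f_j$, $g_j$ and $\nabla g_j$ are bounded in $Y$. Moreover $f_j-f_j^\infty\to0$ and $g_j-g_j^\infty\to0$ locally uniformly as $D\to\infty$.
\end{lemma}

\begin{proof}
For $i\in J$ and $|z-a_i|\ge\delta$, the bound on $\|\phi_i\|_X$ gives
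\begin{equation}\label{far}
\big|V_i+m_i\log|z-a_i|\big|+|z-a_i|\,\big|\nabla(V_i+m_i\log|z-a_i|)\big|\le C\ell_i^{1/4} .
\end{equation}
For $z$ in a fixed bounded set, $|z-a_*|/\ell_*$ is comparable to $\sqrt D$, so
\begin{equation}\label{farstar}
V_*+m_*\log D=O(D^{-1/8}),\qquad\partial_1V_*=O(D^{-1}),\qquad\partial_kV_*=O(D^{-9/8})\quad(k=2,3,4).
\end{equation}
Let $j\in J$. From \eqref{far} and \eqref{farstar},
\begin{equation}\label{Hj}
\|H_j-h_j\|_{C^1(B_{3\delta}(\bar a_j))}\to0 .
\end{equation}
Hence $|\Theta_j|+|\nabla\Theta_j|\le C\jb\xi^{-m_j}\le C\jb\xi^{-7/2}$, and $\Theta_j-c_je^{v_j}\to0$ in $C^1_{\rm loc}$. By \eqref{scales}, $A_j$ and $B_j$ are bounded on the support of $\Theta_j$. Locally uniformly, $(A_0,B_0)\to(0,1)$ and $(A_j,B_j)\to(1,0)$ for $j\ge1$. This proves the lemma for $j\in J$.

Now let $z=a_*+\sqrt D\xi$ lie in the support of $\chi_*$, so that $|z-a_i|\ge\delta$ for $i\in J$. Either $|\xi|^2\ge D/4$, or $|z-a_*|\le D/2$ and then $|z-a_i|\ge D/4$. In both cases $D/|z-a_i|\le C\jb\xi^2$. So \eqref{far} gives
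$$e^{H_*}\le C\jb\xi^{2M},\qquad|\nabla_\xi H_*|\le CD^{-1/2}\jb\xi^2 .$$
Also $|\nabla_\xi\chi_*|\le C\jb\xi$, since this gradient is $O(\sqrt D)$ and vanishes for $|\xi|^2<D/4$. Therefore $|\Theta_*|+|\nabla\Theta_*|\le C\jb\xi^Ce^{-|\eta|^2/2}$. As $A_*\to0$ and $|B_*|\le C\jb\xi$, the bounds in $Y$ follow. For bounded $\xi$ and $D\to\infty$ we have $\chi_*=1$, $B_*\to-1$ and $|z-a_i|/D\to1$, hence $H_*\to0$. This gives the convergence.
\end{proof}

\subsection{The system of equations}

The perturbation $E$ is assigned to the profile $*$. We define
$$f_E(\xi)=\ell_*^4\,(Ee^W)(a_*+\ell_*\xi)/\gamma_2(\sigma).$$
Since $|E|\le\|E\|_De^{-|\xi|^2/4}$, $e^W\le C_D\jb\xi^{|\lambda|}$ and $1/\gamma_2(\sigma)=Ce^{\sigma^2/8}$, we have
\begin{equation}\label{fE}
\|f_E\|_Y\le C_D\|E\|_D ,
\end{equation}
where $C_D$ may depend on $D$. For $j\in J$ we also set
$$R_j=-\int_{\R^4}\rho_j\nabla'V_j\,dz\in\R^3,\qquad S=D\Big(\sum_{j\in J}R_j^\perp-\sum_{i,j\in J,\ i\ne j}\int_{\R^4}\rho_j\nabla^\perp V_i\,dz\Big)\in\R^2 .$$
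Let $F_{D,E}:\mathbb B\to\mathcal X$ be the map with components
\begin{align}
&\phi_j-\Phi_{\tau_j}[f_j,g_j]-\beta_j\cdot Z,\quad\int f_jd\nu_{\tau_j}-m_j,\quad\phi_j(0),\quad\nabla'\phi_j(0)\qquad(j\in J),\label{F1}\\
&\phi_*-\Phi_{\tau_*}[f_*,g_*]-\Phi_2[f_E,0],\quad\int f_*d\nu_{\tau_*}+\int f_E\,d\nu_2-m_*,\label{F2}\\
&e_1\cdot R_0,\quad R_1,\ \dots,\ R_N,\quad S.\label{F3}
\end{align}
For fixed large $D$, Lemmas \ref{pot} and \ref{dens} and \eqref{fE} show that $F_{D,E}$ is continuous and that $F_{D,E}-\mathrm{id}$ has relatively compact image.

The limit map $F_\infty:\mathbb B\to\mathcal X$ has the components $\mathcal B(\phi_j,m_j,c_j,\beta_j)$ in place of \eqref{F1}, $\mathcal C_{m_*}(\phi_*,c_*)$ in place of \eqref{F2}, and
$$\mu_0e_1\cdot\mathcal F_0,\quad\mu_1\mathcal F_1,\ \dots,\ \mu_N\mathcal F_N,\quad-\sum_{j\in J}\mu_ja_j^\perp,\qquad\text{where }\mu_j:=\int f_j^\infty d\nu_0,$$
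in place of \eqref{F3}. It is of class $C^1$, and it is Lipschitz in $\lambda$ uniformly on $\mathbb B$.

\begin{lemma}\label{conv}
As $D\to\infty$, $F_{D,0}-F_\infty\to0$ in $\mathcal X$, uniformly in $\bx\in\mathbb B$ and $\lambda$.
\end{lemma}

\begin{proof}
Take any sequence of triples $(D,\bx,\lambda)$ with $D\to\infty$. It suffices to prove convergence along a subsequence. Thanks to the H\"older bound in the norm of $X$, we may assume that $\lambda$ and the finite-dimensional components of $\bx$ converge, and that the $\phi_j$ converge in $C^1_{\rm loc}$. The limit of $\bx$ belongs to $\mathbb B$. By Lemma \ref{dens}, the pairs $(f_j,g_j)$ and $(f_j^\infty,g_j^\infty)$ are bounded in $Y^2$ and have the same locally uniform limit. Lemma \ref{pot}, \eqref{nu} and dominated convergence now settle the components \eqref{F1} and \eqref{F2}.

It remains to show that $R_j=\mu_j\mathcal F_j+o(1)$ and $S=-\sum\mu_ja_j^\perp+o(1)$. For $j\in J$ we have $\rho_j\in C_c^1(\R^4)$ and $q+W=\log\e'+V_j+H_j$. So $\int\nabla'\rho_j\,dz=0$ gives
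\begin{equation}\label{Rj}
R_j=\int\rho_j\nabla'H_j\,dz+\kappa e_1\int\chi_je^{q+W}d\nu_\tau+\int K_De^W\nabla'\chi_j\,dz .
\end{equation}

\textbf{The third term.} By \eqref{far} and \eqref{Hj}, the function $G=e^{q+W}\nabla'\chi_j$ satisfies $\|G\|_{C^1}\le C\e'$. Integrating by parts in $s$, we get
\begin{equation}\label{cut}
\int K_De^W\nabla'\chi_j\,dz=\int(\kappa y_1G+\partial_4G)\,d\nu_\tau=O(\kappa\e')=O(e^{-D/3}).
\end{equation}

\textbf{The second term.} For $j\ge1$ it equals $\kappa\ell_je_1\int\Theta_jd\nu_{\tau_j}=o(1)$. For $j=0$ it equals $t_0^{-1}e_1\int\Theta_0d\nu_{\tau_0}=\mu_0e_1/t_0+o(1)$.

\textbf{The first term.} For every $H\in C^1(\R^4)$ and $k\in\{1,2,3\}$,
\begin{equation}\label{pair}
\int\rho_j\partial_kH\,dz=\int\Big[(\partial_kH)(a_j+\ell_j\xi)\,f_j-(\partial_4H)(a_j+\ell_j\xi)\,\partial_kg_j\Big]d\nu_{\tau_j}(\xi).
\end{equation}
For smooth $H$ this follows from \eqref{resc} by integrating by parts, first in $\sigma$ and then in $\eta_k$. The general case follows by approximation. We apply \eqref{pair} to $H_j$. Since all the $a_i$ lie in $\R^3$, we have $\partial_4h_j(a_j)=0$. Thus \eqref{Hj}, Lemma \ref{dens} and dominated convergence give
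$$\int\rho_j\nabla'H_j\,dz=\mu_j\nabla'h_j(a_j)+o(1).$$
Adding the three terms and comparing with \eqref{force}, we obtain $R_j=\mu_j\mathcal F_j+o(1)$.

Finally, \eqref{Rj} and \eqref{cut} yield
$$S=D\sum_{j\in J}\int\rho_j\nabla^\perp(q+V_*)\,dz+o(1).$$
By \eqref{pair} and \eqref{farstar}, the contribution of $V_*$ is $O(D^{-1/8})$. Since $D\nabla^\perp q=-y^\perp$ and $\partial_4q=0$, the contribution of $q$ is $-\sum_j\mu_ja_j^\perp+o(1)$, again by \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
\textbf{Step 1. The linearized system.} For $\lambda=\bar\lambda$ we have $F_\infty(\bar\bx)=0$. Let $\mathcal L$ be the derivative of $F_\infty$ at this point. Order the unknowns as in the definition of $\bx$: the bubbles, the profile $*$, the centers. Then $\mathcal L$ is block triangular, and its diagonal blocks are the derivatives in Lemmas \ref{bubble}, \ref{cloud} and \ref{centers}. So $\mathcal L$ is invertible. Moreover $\mathcal L-\mathrm{id}$ is compact by Lemma \ref{pot}.

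For $j\in J$ consider also the $3\times3$ matrix $\mathsf M_j$ with entries
$$(\mathsf M_j)_{ki}=\int\rho_j(z)\,(\partial_kZ_i)\Big(\frac{z-a_j}{\ell_j}\Big)dz=\int\big(f_j\partial_kZ_i+g_j\partial_4\partial_kZ_i\big)d\nu_{\tau_j} .$$
We have $\partial_4\partial_kZ_i=0$ on $\R^3$. As in the first part of the proof of Lemma \ref{conv}, it follows that $(\mathsf M_j)_{ki}-\int f_j^\infty\partial_kZ_i\,d\nu_0\to0$ uniformly. At $\bar\bx$ the last integral equals $-\int_{\R^3}Z_i\partial_k\bar f_j\,dy$. This is a positive multiple of $\delta_{ki}$, because $\bar f_j$ is a positive multiple of $\jb y^{-6}$. Hence $\mathsf M_j$ is invertible for $\bx$ in a fixed neighborhood of $\bar\bx$ and all large $D$.

\textbf{Step 2. A zero of $F_{D,E}$.} Fix $r>0$ so small that the closed ball $\mathbb B_r$ of radius $r$ about $\bar\bx$ lies in $\mathbb B$ and in these neighborhoods, and that, for $\lambda=\bar\lambda$,
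$$\|\bx-\bar\bx-\mathcal L^{-1}F_\infty(\bx)\|\le r/4\qquad\text{on }\mathbb B_r .$$
The same bound holds with $r/2$ for $\lambda$ in a neighborhood of $\bar\lambda$. By Lemma \ref{conv}, for all large $D$ we have $\|\mathcal L^{-1}(F_{D,0}-F_\infty)\|\le r/4$ on $\mathbb B_r$. For each such $D$, \eqref{fE} and Lemma \ref{pot} give $\theta>0$ such that $\|\mathcal L^{-1}(F_{D,E}-F_{D,0})\|\le r/4$ on $\mathbb B_r$ whenever $\|E\|_D\le\theta$. Then
$$\bx\longmapsto\bx-\mathcal L^{-1}F_{D,E}(\bx)=\mathcal L^{-1}\big((\mathcal L-\mathrm{id})\bx-(F_{D,E}-\mathrm{id})(\bx)\big)$$
is a continuous map of $\mathbb B_r$ into itself with relatively compact image. By Schauder's theorem it has a fixed point, which is a zero of $F_{D,E}$.

\textbf{Step 3. The multipliers $\beta_j$ vanish.} At this zero, \eqref{layer}, \eqref{resc}, \eqref{F1} and \eqref{F2} give
\begin{equation}\label{sol1}
V_j=U\rho_j+\beta_j\cdot Z\Big(\frac{\cdot-a_j}{\ell_j}\Big),\qquad\int\rho_j\,dz=m_j\qquad(j\in J),
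\end{equation}
\begin{equation}\label{sol2}
V_*=U(\rho_*+Ee^W),\qquad\int(\rho_*+Ee^W)\,dz=m_* .
\end{equation}
The kernel of $\nabla U$ is odd, so
\begin{equation}\label{anti}
\int\rho_j\nabla U\rho_i\,dz+\int\rho_i\nabla U\rho_j\,dz=0\qquad(i,j\in J).
\end{equation}
Taking $i=j$ and using \eqref{sol1}, we get $R_j=-\ell_j^{-1}\mathsf M_j\beta_j$. For $i\ne j$ and large $D$ we have $V_i=U\rho_i$ on the support of $\rho_j$, because $Z$ has compact support. By \eqref{anti} the double sum in the definition of $S$ vanishes, so $S=D\sum_jR_j^\perp$. The vanishing of \eqref{F3} therefore gives $R_j=0$ for every $j\in J$, including $j=0$. Since $\mathsf M_j$ is invertible, $\beta_j=0$. Summing \eqref{sol1} and \eqref{sol2}, we obtain \eqref{modeleq}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

Let $I=[-\frac L{2\pi^2},\frac L{2\pi^2}]$, and choose $n$ distinct integers $N\ge1$ with $6+4N>\frac L{2\pi^2}$. Fix $D>1$ and $\theta>0$ for which Proposition \ref{model} holds for all these $N$. The intervals for $\log\e$ given by \eqref{level} are disjoint for distinct $N$. So for $\lambda\in I$ and $\|E\|_D\le\theta$ we obtain $n$ solutions of \eqref{modeleq} with distinct values of $\e$.

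\textbf{Step 1. Choice of $\mathcal U$.} Since $\nabla K(x_0)\ne0$, there are an orthogonal matrix $O$ and $b>0$ such that
$$O^T\nabla K(x_0)=b(\kappa e_1+\tau^{-2}e_4).$$
For $\varrho>0$ we change variables by $x=x_0+\varrho Oz$, and for $P\in\mathcal P_2$ we set
$$\mathcal K_P(z)=\frac{K(x)e^{4P(x)}}{b\varrho}.$$
Define $P_\varrho\in\mathcal P_2$ by $e^{4P_\varrho(x)}=\gamma_\tau(s)e^{q(z)}$. Then
$$\mathcal K_{P_\varrho}(z)-K_D(z)=\left[\frac{K(x_0+\varrho Oz)}{b\varrho}-\kappa y_1-\frac s{\tau^2}\right]\gamma_\tau(s)e^{q(z)} .$$
As $\varrho\to0$ the bracket tends to $0$ locally uniformly, by the differentiability of $K$ at $x_0$. Our assumptions imply $|K(x)|\le C|x-x_0|e^{C|x-x_0|^2}$, so the bracket is bounded by $C_D|z|e^{C\varrho^2|z|^2}$. Since $\tau^2\le D$, we also have $\gamma_\tau e^q\le C_De^{-|z+De_1|^2/(2D)}$. We can therefore fix $\varrho$ so small that
$$\|\mathcal K_{P_\varrho}-K_D\|_D\le\theta/2,\qquad|\mathcal K_{P_\varrho}(z)|\le C_De^{-|z+De_1|^2/(3D)} .$$
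Now $\mathcal K_P=\mathcal K_{P_\varrho}e^{4(P-P_\varrho)}$. By the second bound, $\|\mathcal K_P-\mathcal K_{P_\varrho}\|_D\to0$ as the coefficients of $P$ tend to those of $P_\varrho$. So $P_\varrho$ has an open neighborhood $\mathcal U\subset\mathcal P_2$ on which $\|\mathcal K_P-K_D\|_D\le\theta$.

\textbf{Step 2. The solutions.} Let $P\in\mathcal U$ and $|\Lambda|\le L$. Let $W$ be one of the $n$ solutions of \eqref{modeleq} with $E=\mathcal K_P-K_D$ and $\lambda=\Lambda/(2\pi^2)$. Then $\Delta^2W=8\pi^2\mathcal K_Pe^W$ in the sense of distributions. The right-hand side is locally H\"older continuous, so $W\in C^4(\R^4)$. Define
$$u(x)=P(x)+\frac14W(z)+\frac14\log\frac{2\pi^2}{b\varrho^5}.$$
Then
$$\Delta^2u=2\pi^2\varrho^{-4}\mathcal K_Pe^W=Ke^{4u}.$$
This function has Gaussian decay, and its integral is $2\pi^2\lambda=\Lambda$. By \eqref{modeleq}, $u-v-P$ is constant, so $u$ is non-normal, and
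$$u(x)=P(x)-\frac\Lambda{8\pi^2}\log|x|+\frac14\log\frac{2\pi^2\e\varrho^{\lambda}}{b\varrho^5}+o(1)\qquad\text{as }|x|\to\infty .$$
The $n$ solutions have different constant terms in this expansion, so they are distinct.\qed

\section{Non-existence results}\label{snon}

In this section $K=1-|x|^p$, and $x,y$ again denote points of $\R^4$. Let $u=v+P$ be a solution of \eqref{eq}-\eqref{tot}, with $P$ the polynomial of Theorem A(b). We write
$$\rho=\frac{Ke^{4u}}{2\pi^2}=\rho_+-\rho_-,\qquad m_\pm=\int_{\R^4}\rho_\pm\,dx>0,$$
where $\rho_+$ and $\rho_-$ are the positive and negative parts of $\rho$. They are carried by $B_1$ and by its complement respectively, and $m_+-m_-=\Lambda/(2\pi^2)$.

\begin{lemma}\label{poho}
We have
\begin{equation}\label{pohoineq}
\frac12\iint\frac{|y|^2-|x|^2}{|x-y|^2}\rho_+(x)\rho_-(y)\,dx\,dy-4\int(x\cdot\nabla P)\rho_+\,dx<\frac{\Ls-\Lambda}{4\pi^2}\,m_+ .
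\end{equation}
\end{lemma}

\begin{proof}
The vector field $x\rho(x)$ is of class $C^1$ and vanishes on $\partial B_1$. Integrating its divergence over $B_1$ gives
$$4m_++4\int(x\cdot\nabla P)\rho_+\,dx+4\int(x\cdot\nabla v)\rho_+\,dx=\frac p{2\pi^2}\int_{B_1}|x|^pe^{4u}dx>0 .$$
Since $\rho$ is continuous and integrable, we may differentiate \eqref{vdef} to get
$$4x\cdot\nabla v(x)=-\int\frac{x\cdot(x-y)}{|x-y|^2}\rho(y)\,dy=-\frac\Lambda{4\pi^2}+\frac12\int\frac{|y|^2-|x|^2}{|x-y|^2}\rho(y)\,dy .$$
We integrate this against $\rho_+(x)$; all integrals converge absolutely. The term containing $\rho_+(x)\rho_+(y)$ vanishes by antisymmetry, and \eqref{pohoineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
(i) The polynomial $P$ has degree at most $2$ and is bounded from above. If $\nabla P(0)=0$, this forces $x\cdot\nabla P\le0$. The double integral in \eqref{pohoineq} is positive, since it extends over $|x|<1<|y|$. Hence $\Lambda<\Ls$. If $u$ is even, then so are $v$ and $P$, and thus $\nabla P(0)=0$.

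(ii) Suppose that $\Lambda\le0$ and $P=-a|x|^2+\mathrm{const}$. Put $b=(\Ls-\Lambda)/(4\pi^2)\ge4$ and assume $a\ge14b^2$. Below, $C$ depends only on $p$ and $\Lambda$.

\textbf{Step 1. Bounds on the masses.} Let $\Omega=B_1\setminus B_{1/4}$. By \eqref{pohoineq}, $8a\int|x|^2\rho_+\,dx\le bm_+$. Hence
$$\int_\Omega\rho_+\,dx\le\frac{2b}am_+\le\frac{m_+}2 .$$
For $|x|\le\frac14$ and $|y|\ge1$ we have $\frac{|y|^2-|x|^2}{|x-y|^2}\ge\frac{|y|-|x|}{|y|+|x|}\ge\frac35$. So \eqref{pohoineq} also gives $\frac3{20}m_+m_-\le bm_+$. As $\Lambda\le0$, we conclude that
\begin{equation}\label{masses}
m_+\le m_-\le7b,\qquad\int_\Omega\rho_+\,dx\le\frac{14b^2}a\le1 .
\end{equation}

\textbf{Step 2. Comparison of $m_+$ and $m_-$.} For some $c>0$ we can write
$$\rho=c\,(1-|x|^p)e^{-4a|x|^2+V},\qquad V(x):=\int\log\frac{\jb y}{|x-y|}\,\rho(y)\,dy .$$
If $|x|\le\frac12$, the ratio $\jb y/|x-y|$ is at least $2/3$ for $|y|\le1$ and at most $3$ for $|y|\ge1$. By \eqref{masses}, $V\ge-C$ on $B_{1/2}$, and therefore
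\begin{equation}\label{mplus}
m_+\ge C^{-1}c\,e^{-a}.
\end{equation}
Now let $|x|\ge1$. Since $|x-y|\le\jb x\jb y$, the contribution of $-\rho_-$ to $V(x)$ is at most $7b\log\jb x$. The contribution of $B_{1/4}$ is at most $C$. On $\Omega$ the mass of $\rho_+$ is at most $1$, so Jensen's inequality gives
$$\int_\Omega\log\frac{\jb y}{|x-y|}\rho_+\,dy\le\int_\Omega\log\Big(1+\frac2{|x-y|}\Big)\rho_+\,dy\le\log\Big(1+\int_\Omega\frac{2\rho_+(y)}{|x-y|}dy\Big).$$
Using $e^{-4a|x|^2}\le e^{-3a}e^{-|x|^2}$ and Fubini's theorem, we find
$$m_-\le Cc\,e^{-3a}\int_{|x|\ge1}\jb x^{p+7b}e^{-|x|^2}\Big(1+\int_\Omega\frac{2\rho_+(y)}{|x-y|}dy\Big)dx\le Cc\,e^{-3a}.$$
Together with \eqref{mplus} and $m_+\le m_-$, this gives $e^{2a}\le C$, which is false for large $a$.
\end{proof}

\end{document}
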